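\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\uc}{\mathcal{U}^{\mathbb{C}}}
\newcommand{\up}{\mathcal{U}^{\mathbb{C}}_+}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
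\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Small cells and generic singularities of CMC surfaces]
{Small Cells, Bj\"orling Data and Generic Singularities of Spacelike Constant Mean Curvature Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spacelike surfaces of constant mean curvature $H\neq0$ in Lorentz-Minkowski $3$-space are obtained from holomorphic data by a loop group factorization, which fails on a sequence of small cells $\PP_1,\PP_2,\dots$. We find the singular set and the asymptotics of the surface at every small cell. The behaviour at $\PP_m$ depends on $m$ modulo $4$, and the surface is bounded only for $m=1$. We solve the singular Bj\"orling problem under a necessary and sufficient condition, and show that its solutions give every bounded singularity on the small cells. We then prove that the generic singularities are cuspidal edges, swallowtails and cuspidal cross caps, both for holomorphic data and on compact subsets of arbitrary open Riemann surfaces. This answers two questions of Brander.
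\end{abstract}

\keywords{Constant mean curvature, loop groups, Bj\"orling problem, generic singularities}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 57R45}

\maketitle

\section{Introduction}

The method of Dorfmeister, Pedit and Wu \cite{dpw}, in the form given by Brander, Rossman and Schmitt \cite{brs}, produces a spacelike constant mean curvature (CMC) surface $f$ in Lorentz-Minkowski space $\LL^3$ from a holomorphic map $\Phi$ into a loop group. The construction works where $\Phi$ lies in an open dense set, the big cell $\BB$. The complement of $\BB$ is a union of small cells $\PP_m$, $m\geq1$. By \cite{brs}, the surface has a finite singularity at $\PP_1$ and diverges at $\PP_2$. The purpose of this article is to treat all $m$, and to draw the consequences for the Bj\"orling problem and for generic singularities.

\subsection{Singularities of maximal and CMC surfaces}
The \emph{cuspidal edge}, the \emph{swallowtail} and the \emph{cuspidal cross cap} are the map germs equivalent, under diffeomorphisms of source and target, to
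\[
(x^2,x^3,y),\qquad (3x^4+x^2y,\,4x^3+2xy,\,y),\qquad (x,y^2,xy^3).
\]
Fujimori, Saji, Umehara and Yamada \cite{fsuy} proved that these are the generic singularities of maximal surfaces in $\LL^3$ and of CMC $1$ surfaces in de Sitter space. Honda and Sato \cite{hs} classified the non-degenerate singularities of the latter. Both classes have a Weierstrass representation from which the singular set can be read off.

For $H\neq0$ in $\LL^3$, criteria for the three singularities are due to Umeda \cite{umeda} and Brander \cite{brander}. Honda, Koiso and Saji \cite{hks} showed that folds do not occur, and that $(2,5)$-cuspidal edges do. All these results concern points at which the surface is already known to be a smooth map.

\subsection{The singular Bj\"orling problem}
This problem asks for a conformally parameterized surface with a prescribed null curve as singular curve, and a prescribed transverse derivative along it. Kim and Yang \cite{ky} solved it for $H=0$. Brander \cite[Theorem 4.1]{brander} solved it for $H\neq0$ and data without branch points, provided that the resulting map $\Phi$ meets $\BB$. He observed that this holds if the direction of the curve is not constant. He also showed that the construction gives every singularity on $\PP_1$ which is \emph{weakly non-degenerate}, that is, which lies on an analytic curve of singular points.

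Two questions were left open in \cite[Section 1.5]{brander}: how the surface behaves at $\PP_m$ for $m>2$, and whether the three singularities above are the generic ones. We are not aware of an earlier answer to either.

\subsection{Results of this article}
Theorem \ref{cellthm} describes the surface near any point $z_0$ with $\Phi(z_0)\in\PP_m$, allowing umbilics and branch points of any finite order. Near $z_0$, the set where $\Phi\notin\BB$ consists of an explicit number of analytic arcs, which cross at equal angles. There are three kinds of behaviour.
\begin{itemize}
\item For $m=1$ the surface is real analytic at $z_0$, as was known.
\item For $m\equiv2,3\pmod 4$ it tends to infinity at $z_0$ and along the arcs.
\item For $m\equiv0,1\pmod4$, $m\geq4$, it is real analytic on a punctured disc, and its metric tends to zero at $z_0$. Nevertheless it is unbounded, and it accumulates on an entire null line.
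\end{itemize}

Theorem \ref{bjorlingthm} is the sharp form of Brander's theorem. The singular Bj\"orling problem, with branch points allowed, is solvable if and only if the null direction is not constant. The solution is unique even among one-sided solutions that are only $C^1$ up to the curve. The main point is the converse: \emph{every} bounded singularity on the small cells is such a solution, with no assumption on the cell and no non-degeneracy assumption.

Theorem \ref{genericthm} answers the genericity question affirmatively in the space of all holomorphic data. Perturbing these data may create periods on a surface which is not simply connected. Theorem \ref{topologythm} removes this restriction: on a compact subset of any open Riemann surface, an unbranched surface can be approximated by single-valued ones with only the three generic singularities.

\subsection{Open questions}
We do not classify the non-generic finite singularities up to diffeomorphism. The cells $\PP_3$ and $\PP_4$ have codimension three (Lemma \ref{codimlemma}), so a classification of the bifurcations in one-parameter families will have to take them into account.

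\subsection{Related methods}
The main idea is that each small cell can be reduced to $\PP_1$ or $\PP_2$ by a meromorphic gauge transformation, followed by a Lorentz boost depending on $|z-z_0|$. The gauge transformation is a sequence of classical Darboux transformations. The zeros and poles it creates are of the kind studied by Dorfmeister and Haak \cite{dh} for Euclidean CMC surfaces. We also use a version of the spinor representation of surfaces, surveyed in \cite{taimanov}. The proof of Theorem \ref{topologythm} combines Malgrange's duality argument \cite{malgrange} with period correction, as used for minimal surfaces in \cite{afl}. Approximation theorems for maximal surfaces are given by Sano \cite{sano}.

\section{Background material}

\subsection{The loop group and its cells}
Fix $H>0$, and put
\[
e_1=\mat0110,\quad e_2=\mat0i{-i}0,\quad e_3=\mat i00{-i},\quad \sigma=\mat100{-1},\quad \ee=\begin{pmatrix}1\\0\end{pmatrix}.
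\]
The space $\LL^3$ is the real span $\mathfrak{su}_{1,1}$ of the $e_j$, with $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. A star denotes the conjugate transpose.

Let $\uc$ be the group of loops $\SSS^1\to SL(2,\C)$, of Sobolev class $W^{2,2}$, whose diagonal entries are even and whose off-diagonal entries are odd in $\lambda\in\SSS^1$. The subgroups $\uc_\pm$ consist of the loops extending holomorphically to $|\lambda|^{\pm1}<1$. Put
\[
\uu_\varepsilon=\{F\in\uc: F^*\sigma F=\varepsilon\sigma\},\qquad \uu=\uu_1\cup\uu_{-1},\qquad \BB=\uu\,\up,\qquad \PP_m=\uu_1\,\omega_m\,\up,
\]
where
\[
\omega_m=\mat10{\lambda^{-m}}1\ \ (m\text{ odd}),\qquad \omega_m=\mat1{\lambda^{1-m}}01\ \ (m\text{ even}).
\]

\begin{theorem}[{\cite[Theorem 2.1]{brs}}]\label{iwasawa}
The group $\uc$ is the disjoint union of $\BB$ and the $\PP_m$, $m\geq1$. The set $\BB$ is open and dense, and its complement is locally the zero set of a real analytic function. Each $\Phi\in\BB$ is uniquely a product $FB$, with $F\in\uu$, $B\in\up$ and $B(0)=\diag(\rho,\rho^{-1})$, $\rho>0$. The factors are real analytic in $\Phi$.
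\end{theorem}

For $\Phi=FB\in\BB$ we define, evaluating at $\lambda=1$,
\[
N=Fe_3F^{-1},\qquad \sym=-\frac1{2H}\left(N+2iF_\lambda F^{-1}\right),\qquad \psi=\rho F\ee,\qquad h=|\psi_1|^2-|\psi_2|^2 .
\]
Here $\sym$ is the Sym-Bobenko formula. We have $h=\pm\rho^2$ and
\begin{equation}\label{normal}
N=i\left(2h^{-1}\psi\psi^*\sigma-I\right).
\end{equation}
For $C\in\uu$ and any $B\in\up$,
\begin{equation}\label{equiv}
\begin{split}
\psi(C\Phi B)&=B_{11}(0)\,C(1)\,\psi(\Phi),\\
\sym(C\Phi B)&=\Ad_{C(1)}\sym(\Phi)-\tfrac iH\,C_\lambda(1)C(1)^{-1}.
\end{split}
\end{equation}
Thus $\sym$ changes by an isometry of $\LL^3$ which depends only on $C$.

The involution $\Phi^\#=e_1\Phi e_1$ preserves $\uu_{\pm1}$ and $\uc_\pm$, and exchanges $\PP_{2j-1}$ with $\PP_{2j}$. It corresponds to taking the parallel CMC surface, since
\begin{equation}\label{parallel}
\sym(\Phi^\#)=\Ad_{e_1}\left(\sym(\Phi)+H^{-1}N(\Phi)\right),\qquad h(\Phi^\#)=1/h(\Phi).
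\end{equation}

We label $\PP_m$ by the odd integer $k$, where $k=m$ for odd $m$ and $k=1-m$ for even $m$. Then $k\equiv1\pmod4$ exactly when $m\equiv0,1\pmod4$. Put
\[
c_k=\frac1{\sqrt2}\mat1{-\lambda^k}{\lambda^{-k}}1,\quad \Lambda_k=\mat0{\lambda^k}{\lambda^{-k}}0,\quad W=\mat0{-\lambda}{\lambda^{-1}}0,\quad c=c_1|_{\lambda=1}.
\]
We have $c_k^*\sigma c_k=-\Lambda_k$. Hence the Lie algebra of $c_k^{-1}\uu_1c_k$ consists of the twisted trace-free loops $\xi$ such that, on $\SSS^1$,
\begin{equation}\label{realform}
\xi_{11}\in\R,\qquad \lambda^{-k}\xi_{12}\in i\R,\qquad \lambda^k\xi_{21}\in i\R .
\end{equation}

\begin{lemma}\label{celllemma}
\begin{enumerate}
\item $\PP_m=\uu\,c_k\,\up$.
\item $c_kW\in\uu\,c_{2-k}$ and $c_kW^\#\in\uu\,c_{-2-k}$.
\item If $k>0$ and $Z\in\uc$ is unipotent upper triangular, then $c_kZ=Cc_kB$, where $C\in\uu_1$, and $B\in\up$ is unipotent upper triangular.
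\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Phi_1^*\sigma\Phi_1=\pm\Phi_2^*\sigma\Phi_2$ means $\Phi_1\in\uu_{\pm1}\Phi_2$, and that $e_3\in\uu_1\cap\up$.

For odd $m$ the loop $\omega_m^{-1}c_k$ lies in $\up$, and for even $m$ so does $\omega_m^{-1}e_3c_k$. Hence $\PP_m=\uu_1c_k\up$. Since $e_3^*\Lambda_ke_3=-\Lambda_k$, we also have $\uu_{-1}c_ke_3=\uu_1c_k$. This proves (1).

Item (2) follows from $W^*\Lambda_kW=-\Lambda_{2-k}$ and $(W^\#)^*\Lambda_kW^\#=-\Lambda_{-2-k}$.

For (3), let $x_-$ be the part of $Z_{12}$ with negative powers of $\lambda$. Let $Z_1$ be unipotent upper triangular with entry $x_--\lambda^{2k}\overline{x_-}$. Then $Z_1^*\Lambda_kZ_1=\Lambda_k$, and we take $C=c_kZ_1c_k^{-1}$ and $B=Z_1^{-1}Z$.
\end{proof}

\subsection{The first small cell}
The statements about $\OO$ and $\sym$ in the next lemma go back to \cite{brs}. We include a proof because we also need $\psi$.

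\begin{lemma}\label{firstcell}
The set $\OO=\BB\cup\PP_1$ is open. The maps $\sym$ and $\psi$ extend real analytically to $\OO$, where they satisfy \eqref{equiv}. On $\OO$ we have $\psi\neq0$ and $\PP_1=\{h=0\}$. Moreover $\psi(c_1Z)=c\,\ee$ for every unipotent upper triangular $Z\in\uc$.
\end{lemma}

\begin{proof}
By \eqref{equiv} and the density of $\BB$, it suffices to work near $c_1$. For $M\in SL(2,\C)$ put
\[
\widehat M=\mat{M_{11}}{\lambda M_{12}}{\lambda^{-1}M_{21}}{M_{22}} .
\]
This is a homomorphism, $\widehat c=c_1$, and $2i\lambda\widehat M_\lambda=[e_3,\widehat M]$.

For $\Phi$ near $c_1$, factor $\Phi c_1^{-1}=FB$ by Theorem \ref{iwasawa}. Dividing the $(1,2)$ entry of $Bc_1$ by $\lambda$, and multiplying the $(2,1)$ entry by $\lambda$, gives a loop holomorphic in the unit disc. Let $M$ be its value at $0$. Then
\[
\Phi=F\widehat MB',\qquad B'\in\up,\quad B'(0)=I,
\]
and $F$ and $M$ are real analytic in $\Phi$.

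If $|M_{11}|\neq|M_{21}|$, then $M=M'M''$ with $M'^*\sigma M'=\pm\sigma$ and $M''$ upper triangular. Since $\widehat{M'}\in\uu$ and $\widehat{M''}\in\up$, we get $\Phi\in\BB$ and
\[
\psi(\Phi)=F(1)M\ee,\qquad \sym(\Phi)=\sym(F\widehat{M'})=\sym(F).
\]
These formulae give the extensions. If $|M_{11}|=|M_{21}|$, then $M=RcM''$ with $R$ diagonal and unitary and $M''$ upper triangular, so $\Phi\in\PP_1$.

Finally $\psi(c_1)=c\,\ee$. With the notation of Lemma \ref{celllemma}(3), it follows that $\psi(c_1Z)=C(1)c\,\ee=c\,Z(1)B(1)^{-1}\ee=c\,\ee$.
\end{proof}

\subsection{Holomorphic frames and generalized surfaces}
A \emph{holomorphic frame} on a connected open set $\Sigma\subset\C$ is a holomorphic map $\Phi:\Sigma\to\uc$ whose \emph{potential} has the form
\[
\Phi^{-1}\dd\Phi=\Big\{\lambda^{-1}\mat0ab0+\sum_{j\geq0}\xi_j\lambda^j\Big\}\dd z .
\]
It is \emph{standard} if $a$ has no zeros. The involution $\#$ exchanges $a$ and $b$. We write $\CC_m=\Phi^{-1}(\PP_m)$ and $\Sigma^\circ=\Phi^{-1}(\BB)$. By Theorem \ref{iwasawa}, $\Sigma^\circ$ is empty or dense. For $\psi\in\C^2$ let $\psi^\perp$ be the row vector $(-\psi_2,\psi_1)$.

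\begin{lemma}\label{structure}
On $\Phi^{-1}(\OO)$, the maps $f=\sym(\Phi)$ and $\psi=\psi(\Phi)$ satisfy
\begin{equation}\label{dirac}
\psi_{\bar z}=\bar a\,h\,e_1\bar\psi,\qquad f_z=\frac{2ia}H\,\psi\psi^\perp,\qquad b=\det(\psi,\psi_z).
\end{equation}
\end{lemma}

\begin{proof}
On $\Sigma^\circ$, differentiate $F=\Phi B^{-1}$ and use $F^{-1}F_{\bar z}=-\sigma(F^{-1}F_z)^*\sigma$. This gives
\[
F^{-1}F_z=\mat{\rho_z/\rho}{\rho^2a\lambda^{-1}}{\rho^{-2}b\lambda^{-1}}{-\rho_z/\rho},\qquad
F^{-1}F_{\bar z}=\mat{-\rho_{\bar z}/\rho}{\rho^{-2}\bar b\lambda}{\rho^2\bar a\lambda}{\rho_{\bar z}/\rho}.
\]
The columns of $\rho F(1)$ are $\psi$ and $\operatorname{sign}(h)\,e_1\bar\psi$, and \eqref{dirac} follows. At $z\in\CC_1$, choose constant loops $C_j\to I$ with $C_j\Phi(z)\in\BB$. The frames $C_j\Phi$ have the same potential as $\Phi$, and Lemma \ref{firstcell} lets us pass to the limit.
\end{proof}

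More generally, call $(a,\psi)$ a \emph{spinor pair} if $a$ is holomorphic and $\psi$ is a nowhere zero real analytic solution of the first equation of \eqref{dirac}. The other two equations then define $b$ and, locally and up to translation, $f$. To see this, put $\psi'=e_1\bar\psi$, so that $\det(\psi,\psi')=h$. The conjugate of $X=\frac{2ia}H\psi\psi^\perp$ with respect to $\mathfrak{su}_{1,1}$ is $X'=\frac{2i\bar a}H\psi'\psi'^\perp$, and
\[
X_{\bar z}=\frac{2i|a|^2h}H\left(\psi'\psi^\perp+\psi\psi'^\perp\right)=\frac H{2i}[X,X']\in\mathfrak{su}_{1,1}.
\]
So $X\dd z+X'\dd\bar z$ is closed. With $z=x+iy$, its primitive $f$ satisfies
\begin{equation}\label{hsystem}
f_{xx}+f_{yy}=H[f_x,f_y],
\end{equation}
and has the induced metric
\begin{equation}\label{metric}
\dd s^2=4H^{-2}|a|^2h^2\,|\dd z|^2 .
\end{equation}
Where $ah\neq0$, these equations say that $f$ is a conformal spacelike immersion of mean curvature $H$. By \cite{brs}, every such immersion is locally $\sym(\Phi)$, up to translation, for a standard frame with values in $\BB$.

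\begin{definition}
A \emph{generalized $H$-surface} is a map from a Riemann surface to $\LL^3$ which is locally a translate of $\sym(\Phi)$, for a holomorphic frame $\Phi$ with values in $\OO$, $a\not\equiv0$ and $\Sigma^\circ\neq\emptyset$. The zeros of $a$ are its \emph{branch points}.
\end{definition}

The surfaces considered in \cite{brander} are those without branch points.

\section{The surface at an arbitrary small cell}

We use the null coordinates $(u,v,w)=(x_2-x_3,\,x_1,\,x_2+x_3)$ of a point $X=\sum x_je_j$. The metric of $\LL^3$ is $\dd v^2+\dd u\,\dd w$, and
\begin{equation}\label{nullcoords}
c^{-1}Xc=\mat v{iu}{-iw}{-v}.
\end{equation}

\begin{theorem}\label{cellthm}
Let $\Phi$ be a holomorphic frame with $ab\not\equiv0$ and $\Phi(0)\in\PP_m$. Put $p=1+\ord_0a$, $q=1+\ord_0b$, $n=p+q$, and
\[
\kappa=\begin{cases}jp+(j+1)q,& m=2j+1,\\ (j+1)p+jq,& m=2j+2,\end{cases}\qquad\quad \mu=n-\kappa .
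\]
After a linear change of the coordinate $z=re^{i\varphi}$ and an isometry of $\LL^3$, the following hold for $f=\sym(\Phi)=(u,v,w)$ on a small disc $\Omega$ about $0$.
\begin{enumerate}
\item The set $\Omega\setminus\Sigma^\circ$ is the union of $\kappa$ regular real analytic arcs. They meet only at $0$, where they are tangent to the $\kappa$ lines $\Re z^\kappa=0$. Apart from $0$, they lie in $\CC_1$ if $m\equiv0,1\pmod4$, and in $\CC_2$ if $m\equiv2,3\pmod4$. In particular $\Sigma^\circ\neq\emptyset$.
\item If $m\equiv0,1\pmod4$, then $f$ is real analytic on $\Omega\setminus\{0\}$ and, for some $A\in\C\setminus\{0\}$,
\begin{align*}
u&=\Re\frac{Az^\mu}\mu+O(r^{\mu+1}), & v&=\Im\frac{Az^n}n+O(r^{n+1}),\\
w&=\Re\frac{Az^{n+\kappa}}{n+\kappa}+O(r^{n+\kappa+1}), & \dd s^2&=|A|^2r^{2n-2}\big(\cos\kappa\varphi+O(r)\big)^2|\dd z|^2 .
\end{align*}
If $m\geq4$, then $\mu<0$, and the set of accumulation points of $f(z)$ in $\LL^3$ as $z\to0$ is the whole null line $v=w=0$.
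\item If $m\equiv2,3\pmod4$, then on $\Omega\cap\Sigma^\circ$
\[
f=\frac{\big(r^{-\kappa},\ \sin\kappa\varphi+O(r),\ -r^\kappa+O(r^{\kappa+1})\big)}{H\big(\cos\kappa\varphi+O(r)\big)},\qquad
\dd s^2=\frac{\kappa^2\,|\dd z|^2}{H^2r^2\big(\cos\kappa\varphi+O(r)\big)^2}.
\]
In particular $f(z)\to\infty$ as $z\to0$.
\end{enumerate}
\end{theorem}

Every $m$ occurs. For example, $\Phi=\omega_m\exp(z\lambda^{-1}e_1)$ has $p=q=1$ and $\kappa=|k|$.

\subsection{Reduction to the first small cell}

\begin{definition}\label{typedef}
Let $p,q$ be integers, of either sign, with $n=p+q\geq2$. A holomorphic frame $X$ on a punctured disc about $0$ has \emph{type $(p,q)$} if
\[
X^{-1}\dd X=\lambda^{-1}\mat0ab0\dd z,\qquad
X=\mat{x_{11}(z,\zeta)}{\lambda^{-1}z^px_{12}(z,\zeta)}{\lambda^{-1}z^qx_{21}(z,\zeta)}{x_{22}(z,\zeta)},\qquad \zeta=z^n\lambda^{-2},
\]
where $a$ and $b$ are meromorphic at $0$ of orders exactly $p-1$ and $q-1$, the $x_{ij}$ are holomorphic near $0\in\C^2$, and $x_{11}(z,0)=x_{22}(z,0)=1$.
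\end{definition}

\begin{lemma}\label{darboux}
If $X$ has type $(p,q)$, then on a smaller punctured disc $X=WX_1B_1=W^\#X_2B_2$, where $X_1$ has type $(p+2q,-q)$, $X_2$ has type $(-p,q+2p)$, and $B_1,B_2$ are holomorphic maps into $\up$.
\end{lemma}

\begin{proof}
Put $\beta=z^qx_{21}(z,0)$. The differential equation gives $\beta'=b$. As $b$ has order exactly $q-1$, we have $x_{21}(0,0)\neq0$. Define
\[
X_1=W^{-1}X\mat{1/\beta}{-\lambda}0\beta=
\mat{x_{21}/x_{21}(z,0)}{\lambda z^q\big(x_{21}(z,0)x_{22}-x_{21}\big)}{-\lambda^{-1}x_{11}/\beta}{x_{11}-\zeta\,x_{21}(z,0)x_{12}} .
\]
The bracket in the $(1,2)$ entry is divisible by $\zeta$, and $\lambda z^q\zeta=\lambda^{-1}z^{p+2q}$. A direct computation gives
\[
X_1^{-1}\dd X_1=\lambda^{-1}\mat0{a\beta^2}{b\beta^{-2}}0\dd z .
\]
So $X_1$ has type $(p+2q,-q)$. For $X_2$, apply this to $X^\#$, which has type $(q,p)$.
\end{proof}

\begin{proposition}\label{reduction}
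In Theorem \ref{cellthm}, suppose that $m\equiv0,1\pmod4$. Then on a punctured disc $\Phi=Cc_1YB$, where $C\in\uu$ is constant, $B$ is a holomorphic map into $\up$, and $Y$ has type $(\mu,\kappa)$.
\end{proposition}

\begin{proof}
Write $\Phi(0)=Cc_kB_0$ with $C\in\uu$ and $B_0\in\up$. The map $c_k^{-1}C^{-1}\Phi B_0^{-1}$ equals $I$ at $0$, so it has a holomorphic Birkhoff factorization near $0$ (see \cite{dpw}). This gives
\begin{equation}\label{birkhoff}
\Phi=Cc_kXB,\qquad X\in\uc_-,\quad X|_{\lambda=\infty}=I,\quad X|_{z=0}=I,\quad B\in\up .
\end{equation}
The potential of $X$ has only a $\lambda^{-1}$ term. Its entries, again called $a$ and $b$, differ from those of $\Phi$ by nowhere zero factors.

Thus $X=\sum_{j\geq0}X^{(j)}\lambda^{-j}$, where $X^{(0)}=I$ and $X^{(j+1)}=\int_0^zX^{(j)}\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)\dd z$. Suppose $|a|\leq R|z|^{p-1}$ and $|b|\leq R|z|^{q-1}$. By induction, the entries of $X^{(2j)}$ are bounded by $R^{2j}|z|^{jn}$, and the $(1,2)$ and $(2,1)$ entries of $X^{(2j+1)}$ by $R^{2j+1}|z|^{jn+p}$ and $R^{2j+1}|z|^{jn+q}$. Hence $X$ has type $(p,q)$.

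By Lemmas \ref{celllemma}(2) and \ref{darboux}, a factorization $\Phi=Cc_kXB$ with $X$ of type $(p,q)$ can be replaced by another one according to either of the moves
\[
(k,p,q)\mapsto(2-k,\ p+2q,\ -q),\qquad (k,p,q)\mapsto(-2-k,\ -p,\ q+2p).
\]
Both preserve $n$ and the condition $k\equiv1\pmod4$. Use the first if $k\geq5$, and the second if $k\leq-3$. Each step lowers $|k|$ by $2$ and reverses the sign of $k$, so we arrive at $k=1$.

Each step also replaces the number $\iota=\frac12(kn+q-p)$ by $-\iota$. At the start, $|\iota|=\kappa$ and $\iota$ has the sign of $k$. At the end, therefore, $q=\iota=\kappa$ and $p=n-\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{cellthm}}
Suppose first that $m\equiv0,1\pmod4$. By Proposition \ref{reduction} and \eqref{equiv}, we may replace $\Phi$ on the punctured disc by $c_1Y$. From now on $a$, $b$, $\psi$ and $h$ refer to this frame. After a linear change of $z$,
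\[
b=\kappa z^{\kappa-1}(1+O(z)),\qquad a=\tfrac H4Az^{\mu-1}(1+O(z)),\qquad A\neq0 .
\]

\medskip\noindent\textbf{Step 1: a boost.}
Write $z=re^{i\varphi}$, allowing $r$ to have either sign. Choose $\delta$ with $\delta^2=r^{\mu-1}$, and put $D=\diag(\delta,\delta^{-1})$. Since $D^*\Lambda_1D=\pm\Lambda_1$, the loop $L=c_1Dc_1^{-1}$ lies in $\uu$. We have
\begin{equation}\label{boost}
c_1Y=L\,c_1Z\,D^{-1},\qquad Z=D^{-1}YD=\mat{x_{11}}{\lambda^{-1}re^{i\mu\varphi}x_{12}}{\lambda^{-1}r^{n-1}e^{i\kappa\varphi}x_{21}}{x_{22}} .
\end{equation}
The loop $Z$ is real analytic in $(r,\varphi)$, including at $r=0$, where it equals $I$. Since $\OO$ is open, $c_1Z$ and $c_1Y$ lie in $\OO$ for small $r\neq0$. Thus $f$ is real analytic on a punctured disc. The entries of $\Ad_L$ and $L_\lambda L^{-1}$ are linear combinations of $1$ and $\delta^{\pm2}$. By \eqref{equiv}, it follows that
\begin{equation}\label{laurent}
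r^{|\mu-1|}f\ \text{ is real analytic in $(r,\varphi)$, including at $r=0$.}
\end{equation}

\medskip\noindent\textbf{Step 2: the singular set.}
Put $\chi=c^{-1}\psi$. By \eqref{equiv} and \eqref{boost},
\[
\chi=\diag(1,r^{1-\mu})\,c^{-1}\psi(c_1Z).
\]
The loop $Z$ differs from a unipotent upper triangular loop by $O(r^{n-1})$. So Lemma \ref{firstcell} shows that the real analytic function $c^{-1}\psi(c_1Z)$ equals $\ee+O(r^{n-1})$. Consequently $\chi_1=1+O(r)$, and both $\chi_1$ and $r^{-\kappa}\chi_2$ are real analytic in $(r,\varphi)$.

Let $g=\chi_2/\chi_1$. Then $g=O(r^\kappa)$, and $h=-2|\chi_1|^2\Re g$ because $c^*\sigma c=-e_1$. From \eqref{dirac},
\[
g_z=\frac b{\chi_1^2}=\kappa z^{\kappa-1}+O(r^\kappa),\qquad g_{\bar z}=\frac{\bar ah^2}{\chi_1^2}=O(r^{\kappa+n-1}).
\]
Integrating along rays from $0$ gives
\begin{equation}\label{gauss}
g=z^\kappa+O(r^{\kappa+1}),\qquad r^{-\kappa}h=-2\cos\kappa\varphi+O(r).
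\end{equation}
The function $r^{-\kappa}h$ is real analytic. By the implicit function theorem, its zeros for small $|r|$ form $2\kappa$ analytic graphs $\varphi=\varphi_j(r)$, one through each zero of $\cos\kappa\varphi$. Each $r\mapsto re^{i\varphi_j(r)}$ is a regular analytic arc. The arcs coincide in pairs, since $(r,\varphi)$ and $(-r,\varphi+\pi)$ give the same point. This proves (1) in the present case.

\medskip\noindent\textbf{Step 3: the surface.}
Now take $r>0$. By \eqref{dirac} and \eqref{nullcoords},
\[
(u_z,v_z,w_z)=\frac{2a\chi_1^2}H\,(1,-ig,g^2).
\]
Up to factors $1+O(r)$, the components are those of $\frac A2(z^{\mu-1},-iz^{n-1},z^{n+\kappa-1})$. Hence $v$ and $w$ have limits at $0$, and so does $u$ if $\mu>0$. We translate these limits to zero and integrate from $0$.

For $m=1$ we have $\mu=p>0$, and for $m\geq4$ we have $\mu\leq-p<0$. In the latter case we integrate $u$ inwards from a fixed circle. This gives the stated error for $\mu\leq-2$. For $\mu=-1$ it gives the error $O(|\log r|)$, which \eqref{laurent} improves to $O(1)$.

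The formula for $\dd s^2$ follows from \eqref{metric} and \eqref{gauss}. If $\mu<0$, the maximum and minimum of $u$ on the circle $|z|=r$ tend to $+\infty$ and $-\infty$, while $v,w\to0$. So $u$ takes any given value on all sufficiently small circles. This completes (2).

\medskip\noindent\textbf{Step 4: the other cells.}
If $m\equiv2,3\pmod4$, then Steps 1--3 apply to $\Phi^\#$, which has the same $n$ and $\kappa$. This gives (1). Let $f^\#$, $g$, $h$ and $b$ be the quantities found there. By \eqref{normal}, \eqref{parallel} and \eqref{nullcoords} we have, up to an isometry,
\[
f=f^\#+\frac{(1,\ \Im g,\ -|g|^2)}{H\Re g},\qquad \dd s^2=\frac{4|b|^2}{H^2h^2}|\dd z|^2 .
\]
By (2), the components of $f^\#\Re g$ are $O(r^n)$, $O(r^{n+\kappa})$ and $O(r^{n+2\kappa})$. So (3) follows from \eqref{gauss}. \qed

\subsection{Bounded singularities}
It remains to consider totally umbilic surfaces, that is, $b\equiv0$.

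\begin{lemma}\label{umbilic}
If $a\not\equiv0$, $b\equiv0$ and $\Sigma^\circ\neq\emptyset$, then $\Sigma=\Sigma^\circ\cup\CC_2$, and $f\to\infty$ at each point of $\CC_2$.
\end{lemma}

\begin{proof}
Let $\Phi(0)\in\PP_m$. In \eqref{birkhoff}, $X$ is now unipotent upper triangular, with entry $\alpha(z)\lambda^{-1}\not\equiv0$. If $k>0$, Lemma \ref{celllemma}(3) shows that $\Phi\in\PP_m$ near $0$, contradicting the density of $\Sigma^\circ$. If $k\leq-3$, we use
\[
X\mat\alpha0{-\lambda}{1/\alpha}=W^\#\mat1{-(\alpha\lambda)^{-1}}01 .
\]
By Lemma \ref{celllemma}(2) and (3), $\Phi$ then avoids $\BB$ near $0$, which is again impossible. Hence $k=-1$ and $m=2$. By \eqref{dirac}, $\sym(\Phi^\#)$ is constant near $0$. So $f\to\infty$, by \eqref{normal} and \eqref{parallel}.
\end{proof}

Together with Theorem \ref{cellthm}, this gives the following.

\begin{corollary}\label{bounded}
Let $\Phi$ be a holomorphic frame with $a\not\equiv0$ and $\Sigma^\circ\neq\emptyset$. Then $f|_{\Sigma^\circ}$ is bounded near $z_0\in\Sigma$ if and only if $\Phi(z_0)\in\BB\cup\PP_1$. The set $\bigcup_{m\geq3}\CC_m$ is discrete. Every point of $\CC_1$ lies on a regular real analytic arc in $\CC_1$, and so is weakly non-degenerate.
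\end{corollary}

\section{Prescribing singularities: the general singular Bj\"orling problem}

Let $J\subset\R$ be an open interval containing $0$. Put
\[
\nu(\theta)=\cos\theta\,e_1+\sin\theta\,e_2+e_3,\qquad R_\theta=\diag\big(e^{i(2\theta+\pi)/4},e^{-i(2\theta+\pi)/4}\big).
\]
By \emph{singular Bj\"orling data} we mean real analytic maps $f_0,V:J\to\LL^3$, with $f_0'$ and $V$ not both identically zero, such that
\[
\langle f_0',f_0'\rangle=\langle V,V\rangle=\langle f_0',V\rangle=0 .
\]
For such data there are real analytic functions $s,t,\theta$ on $J$ with
\[
f_0'=s\,\nu(\theta),\qquad V=t\,\nu(\theta).
\]
Indeed, let $s$ and $t$ be the $e_3$ components. If, say, $s\not\equiv0$, then $f_0'/s$ is meromorphic and bounded, hence analytic, and it defines $\theta$. The formula for $V$ holds because orthogonal null vectors are parallel. The problem is to find $f$ with
\begin{equation}\label{cauchy}
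f=f_0,\qquad f_y=V\qquad\text{on }J .
\end{equation}

\begin{lemma}\label{datalemma}
Let $(a,\psi)$ be a spinor pair with $h=0$ on $J$. Along $J$, write $\psi=\eta R_\theta c\,\ee$ with $\theta$ real and $\eta\neq0$, and define real functions $s,t$ by $a\eta^2=-\frac H2(s-it)$. Then, on $J$,
\[
f_x=s\,\nu(\theta),\qquad f_y=t\,\nu(\theta),\qquad ab=\tfrac H4\,\theta'\,(t+is).
\]
\end{lemma}

\begin{proof}
We have $\psi\psi^\perp=\frac i2\eta^2\nu(\theta)$, so $f_z=\frac12(s-it)\nu(\theta)$. Since $\psi_{\bar z}=0$ on $J$, we also have $b=\det(\psi,\psi_x)=-\frac i2\theta'\eta^2$.
\end{proof}

The potential below is a variant of the one in \cite[Theorem 4.1]{brander}.

\begin{theorem}\label{bjorlingthm}
Let $(f_0,V)$ be singular Bj\"orling data.
\begin{enumerate}
\item A generalized $H$-surface $f$ satisfying \eqref{cauchy} exists near $J$ if and only if $\theta$ is not constant. In that case it is a translate of $\sym(\Phi)$, where $\Phi(0)=R_{\theta(0)}c_1$ and
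\[
\Phi^{-1}\dd\Phi=\mat0{a(\lambda^{-1}-\lambda)-\tilde a(\lambda^3-\lambda)-\frac i2\theta'\lambda}{-\frac i2\theta'\lambda^{-1}}0\dd z .
\]
Here $a=-\frac H2(s-it)$ and $\tilde a=-\frac H2(s+it)$, with $s,t,\theta$ extended holomorphically.
\item Any $C^2$ solution of \eqref{hsystem} on one side of $J$, which is $C^1$ up to $J$ and satisfies \eqref{cauchy}, agrees with $f$ near $J$.
\item The branch points of $f$ on $J$ are the common zeros of $s$ and $t$. Near $x_0\in J$, the singular set of $f$ consists of exactly $1+\ord_{x_0}\theta'$ analytic arcs, crossing at equal angles.
\end{enumerate}
Conversely, let $\Phi$ be any holomorphic frame with $a\not\equiv0$ and $\Sigma^\circ\neq\emptyset$, and let $z_0\in\Sigma\setminus\Sigma^\circ$. If $\sym(\Phi)$ is bounded near $z_0$, then in a suitable holomorphic coordinate centred at $z_0$ it is one of the surfaces in \textup{(1)}.
\end{theorem}

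\begin{proof}
\textbf{Existence.} Let $\theta$ be non-constant. Along $J$ the potential satisfies \eqref{realform} with $k=1$. So $\Phi=F(x)c_1$ there, with $F(x)\in\uu_1$. In particular $J\subset\CC_1$, and $\Phi$ takes values in $\OO$ near $J$. At $\lambda=1$ the potential is
\[
-\tfrac i2\theta'e_1\,\dd x=(R_\theta c)^{-1}\dd(R_\theta c),
\]
so $F|_{\lambda=1}=R_\theta$ and $\psi=R_\theta c\,\ee$. Lemma \ref{datalemma} gives \eqref{cauchy} after a translation. Since $b=-\frac i2\theta'$, we have $ab\not\equiv0$. Theorem \ref{cellthm} with $m=1$ now shows that $\Sigma^\circ\neq\emptyset$, and gives item (3).

\smallskip\noindent\textbf{Uniqueness.} Let $f_1$ and $f_2$ be two solutions as in (2), say for $y>0$. Put $\zeta=(f_1-f_2)_z$ for $y>0$, and $\zeta=0$ for $y\leq0$. Then $\zeta$ is continuous, so its distributional $\bar z$-derivative has no part supported on $J$. By \eqref{hsystem}, $\zeta_{\bar z}=E\zeta$ for a locally bounded matrix function $E$. Carleman's similarity principle \cite[Theorem 2.2]{fhs} states that such a map is locally the product of an invertible matrix function and a holomorphic map. As $\zeta$ vanishes for $y<0$, it vanishes near $J$.

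\smallskip\noindent\textbf{Non-existence.} If $\theta$ is constant, then
\[
f_0(0)+\Big(\Re\int_0^z(s-it)\,\dd z\Big)\nu(\theta)
\]
solves \eqref{hsystem} and \eqref{cauchy}. By the uniqueness argument it is the only solution. It is nowhere an immersion, so it is not a generalized $H$-surface.

\smallskip\noindent\textbf{The converse.} By Corollary \ref{bounded}, $z_0$ lies on a regular analytic arc in $\CC_1$. Choose a holomorphic coordinate in which this arc is a real interval. By Lemma \ref{datalemma}, the surface has singular Bj\"orling data there. Now apply (1) and (2).
\end{proof}

\section{Generic singularities}

\subsection{Exceptional points}
We use the following criteria.

\begin{theorem}[{\cite[Theorems 5.7 and 5.9]{brander}}]\label{criteria}
Let $f$ solve the singular Bj\"orling problem, with $\theta'(0)\neq0$. At $0$ it has a cuspidal edge if $s(0)t(0)\neq0$. It has a swallowtail if $t(0)\neq0$ and $s$ has a simple zero there. It has a cuspidal cross cap if $s(0)\neq0$ and $t$ has a simple zero there.
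\end{theorem}

Let $(a,\psi)$ be a spinor pair with $a$ nowhere zero. By \eqref{dirac}, $h_z=\psi^*\sigma\psi_z$. Hence
\begin{equation}\label{hz}
h_z=-\frac{\bar\psi_1}{\psi_2}\,b\qquad\text{where }h=0 .
\end{equation}
Put $\Gamma=ab\,h_{\bar z}^2$. Let $T=i(h_{\bar z}\partial_z-h_z\partial_{\bar z})$, a real vector field tangent to the level sets of $h$. Call a point \emph{exceptional} if
\[
h=\Im(\Gamma^2)=T\Im(\Gamma^2)=0
\]
there. Thus a zero of $h$ is exceptional precisely when either $b=0$, or $b\neq0$, $\arg\Gamma\in\frac\pi2\mathbb Z$ and $T\arg\Gamma=0$.

\begin{lemma}\label{exceptional}
Near a zero of $h$ which is not exceptional, $f$ is a generalized $H$-surface, and the point is a cuspidal edge, a swallowtail or a cuspidal cross cap.
\end{lemma}

\begin{proof}
We have $b\neq0$, so $\{h=0\}$ is a regular analytic curve by \eqref{hz}. Under a holomorphic change of coordinate, $a\,\dd z$ and $b\,\dd z$ are invariant, and $\Gamma$ is multiplied by a positive function. So we may assume that the curve is $J$. By Lemma \ref{datalemma}, $\theta'\neq0$ and $(s,t)\neq(0,0)$, and $\Im(\Gamma^2)$ is a nowhere zero multiple of $st$ on $J$. Thus $st$ has at most a simple zero at the point. Apply Theorems \ref{bjorlingthm} and \ref{criteria}.
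\end{proof}

\subsection{Generic holomorphic frames}

\begin{lemma}\label{codimlemma}
The derivative of the map $\uu\times\up\to\uc$, $(F,B)\mapsto Fc_kB$, is everywhere Fredholm, with cokernel of real dimension $|k|$.
\end{lemma}

\begin{proof}
Using $\#$, we may assume that $k>0$. After left and right translation, the kernel and cokernel are those of the map which sends a loop $\xi$ satisfying \eqref{realform} to its part with negative powers of $\lambda$.

The negative parts of $\xi_{11}$ and $\xi_{12}$ are arbitrary. Write $\lambda^k\xi_{21}=\sum_{j\text{ even}}y_j\lambda^j$. The negative part of $\xi_{21}$ consists of the $y_j$ with $j<k$. These are subject only to $y_{-j}=-\bar y_j$ for $|j|<k$, which amounts to $k$ real conditions.

An element of the kernel has $\xi_{11}$ constant and $\xi_{21}=0$, and $\xi_{12}$ is a polynomial of degree less than $2k$. So the kernel has finite dimension.
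\end{proof}

Call a standard frame \emph{generic on $K\subset\Sigma$} if $\Phi(K)\subset\BB\cup\PP_1\cup\PP_2$ and $K\cap\CC_1$ contains no exceptional point. Near $K$, the sets $\CC_1$ and $\CC_2$ are then disjoint regular curves, by \eqref{hz} for $\Phi$ and $\Phi^\#$. The surface diverges along $\CC_2$. Each of its singular points in $K$ is a cuspidal edge, a swallowtail or a cuspidal cross cap.

\begin{theorem}\label{genericthm}
\begin{enumerate}
\item Let $\Phi$ be a standard frame on $\Sigma$. There is a residual set of $C\in\uc$ such that, for all but countably many $\lambda_0\in\SSS^1$, the frame $(C\Phi)(z,\lambda_0\lambda)$ is generic on all of $\Sigma$.
\item For compact $K\subset\Sigma$, the frames generic on $K$ are open and dense among the standard frames on $\Sigma$, in the compact-open topology.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Item 1.} Let $m\geq3$. The loops $C$ for which $C\Phi$ meets $\PP_m$ form the image of
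\[
\uu\times\up\times\Sigma\to\uc,\qquad (F,B,z)\mapsto Fc_kB\,\Phi(z)^{-1}.
\]
By Lemma \ref{codimlemma}, this is a smooth Fredholm map of separable Hilbert manifolds, with cokernels of dimension at least $|k|-2>0$. Its image consists of critical values, and so is meagre by the Sard-Smale theorem \cite{smale}.

For each fixed $z$, the condition $C\Phi(z)\in\BB$ is open and dense. We impose it at each of the countably many zeros of $b$ if $b\not\equiv0$, and at a single point if $b\equiv0$. In the second case $\CC_1$ is then empty, by Lemma \ref{umbilic}. So, for a residual set of $C$, the frame $C\Phi$ avoids all $\PP_m$ with $m\geq3$ and has $b\neq0$ on $\CC_1$.

Fix such a $C$. Then $\CC_1$ is a real analytic $1$-manifold, and the analytic map $\Gamma/|\Gamma|:\CC_1\to\SSS^1$ has countably many critical values. The substitution $\lambda\mapsto\lambda_0\lambda$ preserves the cells and $h$, and multiplies $a$ and $b$ by $\lambda_0^{-1}$. It therefore multiplies $\Gamma$ by $\lambda_0^{-2}$. The new frame has an exceptional point only if one of $\pm\lambda_0^2,\pm i\lambda_0^2$ is a critical value.

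\smallskip\noindent\textbf{Item 2.} Density follows from (1), on letting $C\to I$ and $\lambda_0\to1$. For openness, let $\Phi_j\to\Phi$ with $\Phi$ generic on $K$. The set $\OO\cup\OO^\#=\BB\cup\PP_1\cup\PP_2$ is open, so it contains $\Phi_j(K)$ for large $j$. Suppose that, along a subsequence, $\Phi_j$ has an exceptional point $z_j\in K$, with $z_j\to z$. Since $\Phi_j(z_j)\notin\OO^\#$, we have $\Phi(z)\in\PP_1$. The frames converge with all derivatives near $z$, so $z$ is exceptional for $\Phi$. This is a contradiction.
\end{proof}

\subsection{Surfaces of arbitrary topology}

\begin{theorem}\label{topologythm}
Let $\Sigma$ be a connected non-compact Riemann surface, $f:\Sigma\to\LL^3$ a generalized $H$-surface without branch points, and $K\subset\Sigma$ a compact set. On a neighbourhood of $K$, the map $f$ is a $C^\infty$ limit of generalized $H$-surfaces whose only singularities are cuspidal edges, swallowtails and cuspidal cross caps.
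\end{theorem}

\begin{proof}
By \cite{gn} there is a holomorphic function $z$ on $\Sigma$ without critical points, and we use it as the coordinate everywhere. Replacing each local spinor pair $(a,\psi)$ by $(1,\sqrt a\,\psi)$, we may take $a=1$. Then $f_z$ determines $\psi$ up to sign. So $\psi$ is a section of a bundle $E\to\Sigma$ with fibre $\C^2$ and transition functions $\pm1$.

Choose compact neighbourhoods $M'\subset\operatorname{int}M$ of $K$, with $M$ connected and smoothly bounded. Consider the smooth map
\[
\mathcal D:W^{5,2}(M,E)\to W^{4,2}(M,E),\qquad \mathcal D\phi=\phi_{\bar z}-(|\phi_1|^2-|\phi_2|^2)\,e_1\bar\phi .
\]
Its derivative $\mathcal L$ at $\psi$ is $\partial_{\bar z}$ plus a real-linear term of order zero, with real analytic coefficients defined on all of $\Sigma$. A zero $\phi$ of $\mathcal D$ is $C^3$ on $M$, and real analytic in the interior by \cite{morrey}. If it is near $\psi$, it has no zeros, and it defines a closed $\LL^3$-valued $1$-form with $(1,0)$-part $\frac{2i}H\phi\phi^\perp\dd z$. Let $P(\phi)\in H^1(M,\LL^3)$ be the class of this form. Then $P(\psi)=0$. Write $j_z\phi=(\phi,\phi_z,\phi_{zz})(z)$.

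\medskip\noindent\textbf{Step 1: $\mathcal L$ is surjective.}
The operator $\partial_{\bar z}$ is surjective, because the $\bar\partial$-equation is solvable on an open Riemann surface. So its compact perturbation $\mathcal L$ has closed range. A functional annihilating the range is a distribution $U$ on $\Sigma$, supported in $M$, with $\mathcal L^*U=0$. By analytic elliptic regularity $U$ is real analytic, and hence zero. Thus $\mathcal D^{-1}(0)$ is a manifold near $\psi$, with tangent space $\ker\mathcal L$.

\medskip\noindent\textbf{Step 2: for $z_0\in M'$, the map $(\dd P,j_{z_0}):\ker\mathcal L\to H^1(M,\LL^3)\times\C^6$ is surjective.}
Choose a bouquet $\gamma$ of piecewise smooth loops $\gamma_l$ in $\operatorname{int}M\setminus\{z_0\}$ such that $M\setminus\gamma$ is a collar of $\partial M$. The $\gamma_l$ form a basis of $H_1(M)$. We may assume that $h\not\equiv0$ on each of them. A functional on the target pulls back to
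\[
\ell(\eta)=\Re\Big(\sum_l\int_{\gamma_l}\big\langle A_l,\,i(\psi\eta^\perp+\eta\psi^\perp)\big\rangle\dd z+\sum_{j=0}^2\zeta_j^{\,t}\,\partial_z^j\eta(z_0)\Big),
\]
with $A_l\in\LL^3$ and $\zeta_j\in\C^2$. Suppose that $\ell$ vanishes on $\ker\mathcal L$. We must show that all $A_l$ and $\zeta_j$ vanish.

By Step 1, $\ell=\mathcal L^*U$ for a distribution $U$ supported in $M$. It is real analytic on $\Sigma\setminus(\gamma\cup\{z_0\})$. Every component of that set meets $\Sigma\setminus M$, so $U$ vanishes on it. Away from $z_0$, the trace theorem gives $\ell\in W^{-1,2}_{\rm loc}$, and hence $U\in L^2_{\rm loc}$. As $\gamma$ has measure zero, $U$ and $\ell$ are supported at $z_0$.

At a smooth point of $\gamma_l$, it follows that
\[
\langle A_l,\psi\eta^\perp+\eta\psi^\perp\rangle=\det(\eta,A_l\psi)=0\qquad\text{for all }\eta\in\C^2 .
\]
So $A_l\psi=0$. Since $A_l\in\mathfrak{su}_{1,1}$, also $A_le_1\bar\psi=0$. Where $h\neq0$ the vectors $\psi$ and $e_1\bar\psi$ are independent, and therefore $A_l=0$.

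Finally, $U$ is a finite combination of derivatives of the Dirac measure at $z_0$. If $U\neq0$, the terms of highest order in $U(\mathcal L\eta)$ do not vanish, and each of them contains $\partial_{\bar z}$. But $\ell(\eta)$ contains no $\bar z$-derivatives. Hence $U=0$, and all $\zeta_j$ vanish.

\medskip\noindent\textbf{Step 3: exceptional jets have codimension three.}
For a solution $\phi$, the equation $\mathcal D\phi=0$ expresses all derivatives up to order two in terms of $j_z\phi$. So $z$ is exceptional exactly when $j_z\phi$ lies in a fixed subset $\mathcal E$ of $(\C^2\setminus\{0\})\times\C^4$.

Since $b=\det(\phi,\phi_z)$, the part $\{h=b=0\}$ of $\mathcal E$ is a submanifold of real codimension three. On $\{h=0,\ b\neq0\}$, equation \eqref{hz} gives $\arg\Gamma=2\arg(\phi_1\phi_2)-\arg b$. Hence
\[
T\arg\Gamma=-\Im\big(ih_{\bar z}\det(\phi,\phi_{zz})/b\big)+(\text{terms independent of }\phi_{zz}).
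\]
The conditions $h=0$, $\arg\Gamma\in\frac\pi2\mathbb Z$ and $T\arg\Gamma=0$ are thus regular equations in $\phi$, $\phi_z$ and $\phi_{zz}$ successively. So the rest of $\mathcal E$ is also a submanifold of codimension three.

\medskip\noindent\textbf{Step 4: conclusion.}
By Steps 1 and 2, the set $\{\mathcal D=0,\ P=0\}$ is a manifold near $\psi$, and each $j_z$ with $z\in M'$ is a submersion on it at $\psi$. By compactness of $M'$, this manifold contains a smooth family $\phi_\tau$, with $\tau$ in a small ball of some $\R^d$ and $\phi_0=\psi$, such that $(\tau,z)\mapsto j_z\phi_\tau$ is a $C^1$ submersion for $z\in\operatorname{int}M'$.

By Step 3, the preimage of $\mathcal E$ is a union of two $C^1$ submanifolds of dimension $d-1$. Its projection to $\R^d$ has measure zero. For $\tau$ outside this projection, $\phi_\tau$ has no exceptional point in $\operatorname{int}M'$. Since $P(\phi_\tau)=0$, it defines a single-valued map $f_\tau$, which we normalize to agree with $f$ at one point. Where $h\neq0$, this map is a spacelike CMC immersion. At the zeros of $h$, Lemma \ref{exceptional} applies. So $f_\tau$ is a generalized $H$-surface with the required singularities. By interior elliptic estimates, $f_\tau\to f$ smoothly on $M'$ as $\tau\to0$.
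\end{proof}

\begin{thebibliography}{99}

\bibitem{afl} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Embedded minimal surfaces in $\R^n$}, Math. Z. \textbf{283} (2016), 1--24.

\bibitem{brander} D. Brander, \emph{Singularities of spacelike constant mean curvature surfaces in Lorentz-Minkowski space}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 527--556. Numbering follows arXiv:0912.5081.

\bibitem{brs} D. Brander, W. Rossman and N. Schmitt, \emph{Holomorphic representation of constant mean curvature surfaces in Minkowski space: consequences of non-compactness in loop group methods}, Adv. Math. \textbf{223} (2010), 949--986. Numbering follows arXiv:0804.1596.

\bibitem{dh} J. Dorfmeister and G. Haak, \emph{Meromorphic potentials and smooth surfaces of constant mean curvature}, Math. Z. \textbf{224} (1997), 603--640.

\bibitem{dpw} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. \textbf{6} (1998), 633--668.

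\bibitem{fhs} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{fsuy} S. Fujimori, K. Saji, M. Umehara and K. Yamada, \emph{Singularities of maximal surfaces}, Math. Z. \textbf{259} (2008), 827--848.

\bibitem{gn} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. \textbf{174} (1967), 103--108.

\bibitem{hks} A. Honda, M. Koiso and K. Saji, \emph{Fold singularities on spacelike CMC surfaces in Lorentz-Minkowski space}, Hokkaido Math. J. \textbf{47} (2018), 245--267.

\bibitem{hs} A. Honda and H. Sato, \emph{Singularities of spacelike mean curvature one surfaces in de Sitter space}, arXiv:2103.13849.

\bibitem{ky} Y. W. Kim and S.-D. Yang, \emph{Prescribing singularities of maximal surfaces via a singular Bj\"orling representation formula}, J. Geom. Phys. \textbf{57} (2007), 2167--2177.

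\bibitem{malgrange} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1955--56), 271--355.

\bibitem{morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{sano} S. Sano, \emph{Approximation and interpolation theorems for maximal surfaces with singularities}, arXiv:2606.29288.

\bibitem{smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{taimanov} I. A. Taimanov, \emph{Surfaces via spinors and soliton equations}, arXiv:2207.07856.

\bibitem{umeda} Y. Umeda, \emph{Constant-mean-curvature surfaces with singularities in Minkowski $3$-space}, Experiment. Math. \textbf{18} (2009), 311--323.

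\end{thebibliography}

\end{document}
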